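\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathfrak{H}^1}
\newcommand{\W}{\mathcal{W}}
\newcommand{\mot}{\mathfrak{m}}
\newcommand{\ba}{{\boldsymbol{a}}}
\newcommand{\bb}{{\boldsymbol{b}}}
\newcommand{\bd}{{\boldsymbol{d}}}
\newcommand{\bk}{{\boldsymbol{k}}}
\newcommand{\Sym}{\mathrm{Sym}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ct}{ct}

\title{Classification of sum formulas for Schur multiple zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all skew Young diagrams for which the sum of the Schur multiple zeta values of weight $w$ is a rational multiple of $\zeta(w)$ for all large $w$. They are the anti-hooks and the stairs of tread one found by Bachmann, Kadota, Suzuki, Yamamoto and Yamasaki. This holds for motivic values with arbitrary rational multipliers, and for real values when the multiplier is a rational function of $w$ or has subexponential denominators. We also determine the ribbons whose motivic sums are polynomials in single zeta values. This yields new families of sum formulas. Finally, we show that the known depth bound for ribbons is sharp for motivic values.
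\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to decide to which shapes the classical sum formula extends. For an index $\bk=(k_1,\dots,k_l)$ with $k_l\ge2$, the multiple zeta value (MZV) is
\[
\zeta(\bk)=\sum_{0<m_1<\dots<m_l}m_1^{-k_1}\cdots m_l^{-k_l}.
\]
The sum formula \cite{Gr} says that the MZVs of weight $w$ and of a fixed depth $l<w$ add up to $\zeta(w)$. The Schur MZVs of \cite{NPY} are obtained by replacing $\bk$ by a filling $(k_{ij})$ of a skew Young diagram $\lambda/\mu$ with positive integers, at least $2$ in each corner, and summing $\prod m_{ij}^{-k_{ij}}$ over the semi-standard tableaux $(m_{ij})$. Let $S_w(\lambda/\mu)$ be the sum of all Schur MZVs of shape $\lambda/\mu$ and weight $\sum k_{ij}=w$.

Bachmann, Kadota, Suzuki, Yamamoto and Yamasaki \cite{BKSYY} speak of a sum formula of \emph{single type} if $S_w(\lambda/\mu)\in\Q\zeta(w)$, and of \emph{polynomial type} if $S_w(\lambda/\mu)$ is a polynomial in single zeta values. They found two families of single type, the \emph{anti-hooks} and the \emph{stairs of tread one}. In the notation of Section~\ref{sec:notation}, they proved \cite[Theorems 3.8 and 3.9]{BKSYY}
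\begin{equation}\label{eq:known}
\begin{aligned}
S_w\binom{s}{r}&=\binom{w-1}{s}\zeta(w),\\
S_w\binom{\{1\}^{n}}{\{r\}^{n-1},r+1}&=\frac{w-1}{n}\binom{w-(r+1)n-2}{n-1}\zeta(w)
\end{aligned}
\end{equation}
whenever the sums are non-empty. They also observed numerically that the $2\times2$ square does not seem to be of single type. We prove the converse of \eqref{eq:known} for all shapes. Let $S_w^\mot$ denote the motivic version of $S_w$.

\begin{thm}\label{thm:single}
For a non-empty skew Young diagram $\lambda/\mu$, the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\lambda/\mu$ is an anti-hook or a stair of tread one.
\item $S_w^\mot(\lambda/\mu)\in\Q\zeta^\mot(w)$ for all large $w$.
\item For all large $w$, the number $S_w(\lambda/\mu)/\zeta(w)$ is rational, with denominator $\exp(o(w))$.
\item For all large $w$, the number $S_w(\lambda/\mu)/\zeta(w)$ is given by a rational function in $\R(w)$.
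\end{enumerate}
\end{thm}

The polynomial type has a richer answer. For a ribbon with $n$ corners put
\[
\bd=(d_1,\dots,d_n),\qquad d_a=r_a+s_{a+1}\quad(a<n),\qquad d_n=r_n.
\]
Thus for $a<n$ the number $d_a$ is the distance from the $a$-th corner to the next.

\begin{thm}\label{thm:poly}
For a ribbon $R=\binom{s_1,\dots,s_n}{r_1,\dots,r_n}$ with $n\ge2$, the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $R$ belongs to one of the families
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item $d_1=\dots=d_n$, and $s_a=1$ for $a\ge3$;
\item $n\ge3$, $d_1=\dots=d_n=s_1+1$, $s_3=2$, and $s_a=1$ for $a\ge4$;
\item $n=2$ and $\{d_1,d_2\}=\{s_1,s_1+1\}$;
\item $s_a=r_a=1$ for all $a$.
\end{enumerate}
\item $S_w^\mot(R)\in\Q[\zeta^\mot(2),\zeta^\mot(3),\dots]$ for all $w$, or equivalently for all large $w$.
\item $\sum_wS_w(R)t^w$ lies in the $\R[t]$-algebra generated by the series $\sum_{w\ge2}w^j\zeta(w)t^w$, $j\ge0$.
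\end{enumerate}
\end{thm}

The sum formula for (P1) with $n=2$ is \cite[Theorem 3.12]{BKSYY}, and the rest of (P1) follows quickly from the results there. The other three families appear to be new. For the zigzags (P4) we obtain
\begin{equation}\label{eq:zigzag}
1+\sum_{n\ge1}\sum_wS_w\binom{\{1\}^n}{\{1\}^n}u^nt^w
=\prod_{m\ge1}\frac{1+ut^3/\bigl(m(m-t)^2\bigr)}{1-ut^3/\bigl(m^2(m-t)\bigr)}.
\end{equation}
For example, for $w\ge6$,
\[
S_w\bigl((3,2)/(1)\bigr)=\frac12\sum_{\substack{a+b=w\\a,b\ge3}}(a-1)(b-1)\zeta(a)\zeta(b)
+\frac12\Bigl(w-5-\binom{w-3}{3}\Bigr)\zeta(w).
\]

By \cite[Corollary 3.5]{BKSYY}, the sum for a ribbon with $n$ corners has depth at most $n$; see \cite{Ch} for depth bounds on other restricted sums. We show that the bound $n$ is attained.

\begin{cor}\label{cor:depth}
If the minimum of $\bd$ occurs only once, then for infinitely many $w$ the value $S_w^\mot(R)$ is not a linear combination of motivic MZVs of depth less than $n$.
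\end{cor}

Two limitations should be stated. We prove no irrationality result for real MZVs. The period conjecture would remove the condition on denominators in Theorem~\ref{thm:single}(c). Also, we do not classify the polynomial type for diagrams containing a $2\times2$ block.

The paper is organized as follows. In Section~\ref{sec:series} we expand $\sum_wS_wt^w$ uniquely in multiple Hurwitz zeta functions. The argument is a difference calculation, similar in spirit to the one for finite sums in \cite{HMSW}. We study this expansion for ribbons in Section~\ref{sec:ribbons} and for the other shapes in Section~\ref{sec:other}. In Section~\ref{sec:motivic} we prove that it also detects motivic sum formulas.

\subsection{Notation}\label{sec:notation}
We write $\{k\}^n$ for $n$ copies of $k$ and $\overleftarrow{\bk}$ for the reverse of $\bk$. A \emph{corner} is a box with no box below it or to its right. A \emph{ribbon} is a connected diagram without $2\times2$ block. As in \cite{BKSYY}, we denote a ribbon with $n$ corners by $\binom{s_1,\dots,s_n}{r_1,\dots,r_n}$, where $s_1\ge0$ and the other entries are positive. Its $a$-th piece, counted from the lower left, is a column of $r_a$ boxes with $s_a$ further boxes to the left of the lowest one. The next piece begins directly above this column.

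To define $S_w^\mot$, expand each Schur MZV into MZVs according to the order of the $m_{ij}$, and replace $\zeta$ by Brown's $\zeta^\mot$ \cite{Br}. Motivic MZVs satisfy duality and the regularized double shuffle relations, hence also Ohno's relation \cite{IKZ}. The formulas quoted from \cite{BKSYY}, including \eqref{eq:known}, are derived from the stuffle product and Ohno's relation. They therefore hold for $S_w^\mot$.

\section{Generating series}\label{sec:series}

\subsection{Words}
Let $x=1/(v-1)$ and $y=1/v$, so that $xy=x-y$. The $\Q$-vector space $\mathbb L$ with basis $x^k,y^k$ $(k\ge1)$ is closed under multiplication. Let $\W$ be spanned by the words $[\ell_1,\dots,\ell_l]$, which are multilinear in the letters $\ell_i\in\mathbb L$. We give $\W$ the stuffle product $*$, in which colliding letters are multiplied. Juxtaposition means concatenation.

A word in the letters $x^k,y^k$ is called \emph{monomial}. Its \emph{depth} is its length and its \emph{degree} is the sum of its exponents. For a linear combination we take the maximum. We write $\ct$ for the coefficient of the empty word.

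The words in $z_k=[x^k]$ span the Hopf algebra $\HH$ of quasi-symmetric functions, whose coproduct is deconcatenation. Let $\sigma$ be its antipode. The $z_k$ freely generate a commutative subalgebra $\Sym$, which consists of the elements invariant under permuting letters. Depth and degree are additive on products in $\HH$, since shuffle algebras are domains. Let $\partial_j$ remove an initial $z_j$ and kill all other words. Then
\[
T_X=1+\sum_{j\ge1}X^j\partial_j
\]
is the algebra automorphism of $\HH$ that inserts $X$ as a new first variable.

Define an algebra homomorphism on $\W$ by
\[
Z_t([\ell_1,\dots,\ell_l])=\sum_{0<m_1<\dots<m_l}\ell_1(m_1/t)\cdots\ell_l(m_l/t).
\]
A divergent sum is truncated at $M$ and replaced by the constant term of its asymptotic polynomial in $\sum_{m\le M}1/m$. The algebra $\W$ is generated by $[y]$ and the words whose last letter is $O(v^{-2})$. Hence $Z_t(W)$ is meromorphic, with poles only at positive integers. It has polynomial growth on $\operatorname{Re}t\le0$, where $|x(m/t)|,|y(m/t)|\le|t|/m$.

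Expanding $x=y+y^2+\cdots$, we write $W=\sum_wW_w$, where $W_w$ is a combination of $y$-words of degree $w$. We identify $y$-words with indices, so that $Z_t(W)=\sum_w\zeta(W_w)t^w$. We call $W$ \emph{admissible} if only admissible indices occur. In particular,
\begin{equation}\label{eq:zk}
Z_t(z_k)=\sum_{w\ge2}\binom{w-1}{k-1}\zeta(w)t^w.
\end{equation}
Summing over the fillings gives
\begin{equation}\label{eq:G}
\sum_wS_w(\lambda/\mu)t^w=\sum_{(m_{ij})}\ \prod_{\text{boxes}}\frac{t}{m_{ij}-t}\prod_{\text{corners}}\frac{t}{m_{ij}}=Z_t(\Omega_{\lambda/\mu}),
\end{equation}
where the admissible element $\Omega_{\lambda/\mu}\in\W$ is obtained by ordering the $m_{ij}$ in all possible ways.

\subsection{Reduction to Hurwitz functions}
For a monomial word $W$, let $\Theta_s(W)$ be the regularized nested sum with $x,y$ replaced by $1/(m+s),1/m$, in which equality of two variables is allowed when an $x$-letter is followed by a $y$-letter. On $\HH$ these are the multiple Hurwitz zeta functions, and
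\begin{equation}\label{eq:hurwitz}
\Theta_{s-1}(z_jU)-\Theta_s(z_jU)=s^{-j}\Theta_s(U).
\end{equation}
We need their linear independence \cite{Bou} in the following form.

\begin{lemma}\label{lem:indep}
The sequences $(\Theta_N(U))_{N\gg0}$, for the words $U$ of $\HH$, are linearly independent over $\R(N)$.
\end{lemma}

\begin{proof}
Take a relation $\sum c_U(N)\Theta_N(U)=0$ of least depth $l$, with the fewest words of depth $l$, one of which has coefficient $1$. By \eqref{eq:hurwitz} and minimality, its difference is the trivial relation. So the coefficients in depth $l$ are constants, and $c_U(N)-c_U(N-1)=\sum_jc_{z_jU}N^{-j}$ for $U$ of depth $l-1$. The difference of a rational function cannot have exactly one finite pole. Thus all $c_{z_jU}$ vanish, a contradiction.
\end{proof}

For a parameter $X$, consider the product of letters given by the rule $xy=X(y-x)$. For a monomial word $W$, let $\alpha_XW$ be the sum over all ways of multiplying some of the adjacent pairs $(x^k,y^l)$ by this rule. Define $\beta_XW$ in the same way with the pairs $(y^l,x^k)$, also allowing an initial $x^k$ to be replaced by the scalar $X^k$. Both operators are unipotent, and they are homogeneous if $\deg X=1$. Put
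\[
\alpha=\alpha_{-1},\qquad\beta=\beta_{-1},\qquad\alpha_X^{-1}\beta_X=1+\sum_{j\ge1}X^jg_j.
\]
The operator $g_j$ lowers the degree by $j$.

\begin{prop}\label{prop:Psi}
There is a unique algebra homomorphism $\Psi\colon\W\to\HH\otimes\R[t]$ with $Z_t\circ\Psi=Z_t$. For every non-empty monomial word $W$ there is $c_W\in\R$ such that
\begin{equation}\label{eq:rec}
\Psi(\alpha W)=c_Wt^{\deg W}+\sum_{j\ge1}z_j\Psi(\alpha g_jW).
\end{equation}
In particular,
\begin{equation}\label{eq:inter}
T_X\Psi\alpha=\Psi\alpha\,\alpha_X^{-1}\beta_X,\qquad T_{-1}\Psi\alpha=\Psi\beta.
\end{equation}
\end{prop}

\begin{proof}
Let $\Theta_s'$ be the analogue of $\Theta_s$ with strict inequalities only. Then $\Theta_s=\Theta_s'\alpha_{1/s}$. Lowering by one the variables of the $x$-letters gives $\Theta_{s-1}=\Theta_s'\beta_{1/s}$; a shift of the truncation does not affect the regularization. Hence
\[
\Theta_{s-1}(W)-\Theta_s(W)=\sum_js^{-j}\Theta_s(g_jW).
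\]
By induction on the degree, $\Theta_s(g_jW)=\Theta_s(U_j)$ for some $U_j\in\HH\otimes\R$ of degree at most $\deg W-j$. By \eqref{eq:hurwitz}, the function $\Theta_s(W-\sum_jz_jU_j)$ is periodic. It is holomorphic and of polynomial growth on $\operatorname{Re}s\ge1$, so it is a constant $c_W$. Since $Z_t(\alpha W)=t^{\deg W}\Theta_{-t}(W)$, we obtain a linear map $\Psi$ with $Z_t\circ\Psi=Z_t$ satisfying \eqref{eq:rec}. Lemma~\ref{lem:indep} gives uniqueness and multiplicativity.
\end{proof}

Put $\Phi=\Psi|_{t=0}$. This is an algebra homomorphism $\W\to\HH$ which preserves $\ct$ and does not increase the degree. It is the identity on $\HH$, and it kills the non-empty $y$-words.

Let $\mathcal R$ be the algebra of sequences $(Z_{-N}(F))_{N\ge1}$ with $F\in\W\otimes\R[t]$. By Lemma~\ref{lem:indep} and Proposition~\ref{prop:Psi}, it is isomorphic to $\HH\otimes\R[t]$. So there is an $\R$-algebra homomorphism $\varepsilon\colon\mathcal R\to\R$ with
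\[
\varepsilon(N)=0,\qquad\varepsilon(Z_{-N}(W))=\ct(W)\quad(W\in\W).
\]

\begin{lemma}\label{lem:eps}
The sequence $\eta_\bk(N)=\sum_{0<m_1<\dots<m_l<N}\prod_i(N/m_i)^{k_i}$ lies in $\mathcal R$, and $\varepsilon(\eta_\bk)=(-1)^l$.
\end{lemma}

\begin{proof}
Separating the variables greater than $N$ from the others gives
\[
N^{\wt(\bk)}\zeta(\bk)=\sum_{i=0}^l(\eta_{k_1,\dots,k_i}+\eta_{k_1,\dots,k_{i-1}})\,(-1)^{k_{i+1}+\dots+k_l}Z_{-N}(z_{k_{i+1}}\cdots z_{k_l}),
\]
where the first bracket is $1$ for $i=0$. Both claims follow by induction on $l$.
\end{proof}

\subsection{Criteria}
We call $F\in\HH\otimes\R[t]$ \emph{linear} if $F\in\R[t]+\sum_k\R z_k$, and \emph{symmetric} if $F\in\Sym\otimes\R[t]$. By \eqref{eq:zk}, condition (c) of Theorem~\ref{thm:poly} says that $\Psi(\Omega_R)$ is symmetric.

\begin{prop}\label{prop:real}
Each of the conditions \textup{(c)} and \textup{(d)} of Theorem~\ref{thm:single} implies that $\Psi(\Omega_{\lambda/\mu})$ is linear.
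\end{prop}

\begin{proof}
The only pole of \eqref{eq:G} in $|t|<2$ is $t=1$. Hence $S_w/\zeta(w)=P(w)+O((2/3)^w)$ for a polynomial $P$. In case (d), the error is a rational function and so vanishes. In case (c), a difference of order $\deg P+1$ of $S_w/\zeta(w)$ is $O((2/3)^w)$ and has denominator $\exp(o(w))$, so it vanishes for large $w$. In both cases $S_w/\zeta(w)$ is eventually a polynomial, and \eqref{eq:zk} applies.
\end{proof}

The motivic counterpart will be proved in Section~\ref{sec:motivic}.

\begin{thm}\label{thm:transfer}
Let $W\in\W$ be admissible.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\zeta^\mot(W_w)\in\Q\zeta^\mot(w)$ for all large $w$, then $\Psi(W)$ is linear.
\item If $\zeta^\mot(W_w)\in\Q[\zeta^\mot(2),\zeta^\mot(3),\dots]$ for all large $w$, then $\Psi(W)$ is symmetric.
\item If $\zeta^\mot(W_w)$ has depth less than $k$ for all large $w$, then so has $\Psi(W)$.
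\end{enumerate}
\end{thm}

\section{Ribbons}\label{sec:ribbons}

\subsection{Preparation}
Let $\delta=-d/dv$, so that $\delta x=x^2$ and $\delta y=y^2$. Extended to words by the Leibniz rule, $\delta$ is a derivation for $*$. Put
\[
\delta_s=\delta^s/s!,\qquad f_r=y^rx=x-y-\dots-y^r,\qquad B(s;r_1,\dots,r_n)=\delta_s[f_{r_1},\dots,f_{r_n}].
\]
We call the elements $B$ \emph{blocks}. The sums $S_w$ make sense also when $s_a=0$ for some $a\ge2$: the columns are stacked, and the lowest exponent of each is still at least $2$. Writing $G=\sum_wS_wt^w$, we have by \cite[Theorem 3.4 and Proposition 3.3]{BKSYY}
\begin{gather}
G\binom{s,0,\dots,0}{r_1,r_2,\dots,r_n}=Z_t(B(s;r_1,\dots,r_n)),\label{eq:s00}\\
G\binom{\dots,s_a,s_{a+1}+1,\dots}{\dots,r_a,r_{a+1},\dots}+G\binom{\dots,s_a,s_{a+1},\dots}{\dots,r_a+1,r_{a+1},\dots}
=G\binom{\dots,s_a}{\dots,r_a+1}G\binom{s_{a+1},\dots}{r_{a+1},\dots}.\notag
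\end{gather}
Reducing $s_2,\dots,s_n$ to zero, we get $G(R)=(-1)^{s_2+\dots+s_n}Z_t(\Sigma_R)$, and likewise for motivic values, where
\begin{equation}\label{eq:blocks}
\Sigma_R=\sum(-1)^{q-1+j_2+\dots+j_q}\prod_{i=1}^qB(j_i;d_{a_i},\dots,d_{a_{i+1}-2},\,d_{a_{i+1}-1}-j_{i+1}).
\end{equation}
The product is the stuffle product. The sum is over $1=a_1<\dots<a_{q+1}=n+1$ and $0\le j_i<s_{a_i}$ $(2\le i\le q)$, with $j_1=s_1$ and $j_{q+1}=0$. Thus $\Psi(\Omega_R)=\pm\Psi(\Sigma_R)$. Our plan is to compute the terms of highest degree in $\Phi(\Sigma_R)$.

\begin{lemma}\label{lem:onex}
For indices $\ba$ and $\bb$ we have, with $y^\ba=(y^{a_1},y^{a_2},\dots)$,
\[
\Phi\,\delta_s[y^\ba,x,y^\bb]=(-1)^{\wt(\ba)+\wt(\bb)}\bigl(z_{\overleftarrow\ba}*\sigma(z_{\overleftarrow\bb})\bigr)z_{s+1}+(\text{lower degree}).
\]
If $\bb$ is empty, there are no terms of lower degree.
\end{lemma}

\begin{proof}
Let $W=\delta_s[y^{a_1},\dots,y^{a_l},x]$ and $W'=\delta_s[y^{a_1},\dots,y^{a_{l-1}},x]$. Then $\beta W$ equals $W+W'$ plus non-empty $y$-words, and $\alpha$ fixes all these words. So \eqref{eq:rec} gives $\Phi(W)=(-1)^{a_l}z_{a_l}\Phi(W')$. Together with $\delta_s[x]=z_{s+1}$, this settles the case of empty $\bb$.

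In general, let $m$ be the variable of $x$. By the defining property of the antipode, the nested sum of $[y^\bb]$ over variables $>m$ equals $\sum_{\bb=(\bb',\bb'')}\sigma([y^{\bb'}])_{\le m}\cdot[y^{\bb''}]$, where the subscript restricts the variables. Hence
\[
[y^\ba,x,y^\bb]\equiv\bigl([y^\ba]*\sigma([y^\bb])\bigr)[x]+(\text{words ending in some }y^kx)
\]
modulo the ideal generated by the non-empty $y$-words. This ideal is stable under $\delta$ and killed by $\Phi$. Modulo it, the final letter $y^kx$ can be replaced by $x$, which lowers the degree. Now apply the first case.
\end{proof}

From now on put $e=s_1+1$ and $h=\min\bd$. The number of boxes is $|R|=s_1+\wt(\bd)$.

\begin{lemma}\label{lem:top}
The degree of $\Phi(\Sigma_R)$ is at most $|R|-h+1$. Its component of this degree is $\pm Kz_e$, where
\[
K=\sum_{a:\,d_a=h}z_{d_{a-1}}\cdots z_{d_1}*\sigma(z_{d_n}\cdots z_{d_{a+1}}).
\]
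\end{lemma}

\begin{proof}
In each product in \eqref{eq:blocks}, the degrees of the blocks add up to $|R|$. Expand every $f_r$. A term survives $\Phi$ only if $x$ is chosen at least once in each block, and choosing $x$ in $f_r$ lowers the degree by $r-1$. The last such choice loses at least $h-1$. Any earlier one loses at least $1$, because $d_a-j\ge r_a+1\ge2$ for $a<n$ and $j<s_{a+1}$. So only the term $q=1$ with a single $x$ contributes in degree $|R|-h+1$, and Lemma~\ref{lem:onex} gives the result.
\end{proof}

If $h$ occurs once, then $Kz_e$ has depth $n$. Thus Corollary~\ref{cor:depth} follows from Theorem~\ref{thm:transfer}(iii).

\begin{lemma}\label{lem:K}
If $\bd$ is not constant, then $K\ne0$. If moreover $n\ge3$ and $Kz_e\in\Sym$, then $\bd=(\{e\}^{n-1},h)$.
\end{lemma}

\begin{proof}
Let $\pi_k$ be the character of $\HH$ that sends each word of depth $l$ to $\binom kl$. It satisfies $\pi_k\sigma=\pi_{-k}$. Put $c_a=1$ if $d_a=h$ and $c_a=0$ otherwise. Partial summation gives
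\[
\pi_k(K)=\sum_{a=1}^nc_a\binom{k}{a-1}\binom{-k}{n-a}
=\sum_{j=1}^{n-1}(-1)^{n-j}(c_j-c_{j+1})\binom{n-2}{j-1}\binom{k+n-1-j}{n-1}.
\]
The polynomials $\binom{k+n-1-j}{n-1}$ in $k$ are linearly independent, so $K\ne0$.

If $Kz_e\in\Sym$, then all its letters equal $z_e$. So $K$ is a multiple of a word $z_e^l$ with $1\le l\le n-1$. We compare the formula above with
\[
\binom kl=\sum_{j=l}^{n-1}(-1)^{j-l}\binom{n-1-l}{j-l}\binom{k+n-1-j}{n-1}.
\]
The differences $c_j-c_{j+1}$ must vanish for $j<l$, and be non-zero and of one sign for $j\ge l$. As $c_j\in\{0,1\}$, we get $l=n-1$ and $c_1=\dots=c_{n-1}\ne c_n$. The words of depth $n-1$ in $K$ consist of the $d_a$ with one $h$ omitted. Hence $n-1$ of the $d_a$ equal $e>h$, and for $n\ge3$ the remaining one is $d_n$.
\end{proof}

Let $\mathcal P\subset\W$ be the subalgebra generated by the words of depth one. It is stable under $\delta$, and $\Phi(\mathcal P)\subset\Sym$. It contains all $B(s;\{d\}^n)$, because
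\[
E\coloneqq\sum_{n\ge0}[\{f_d\}^n]u^n=\exp_*\Bigl(\sum_{k\ge1}\frac{(-1)^{k-1}}k[f_d^k]u^k\Bigr).
\]
For fixed $d$, let $R_{s,n}$ be the ribbon with $\bd=(\{d\}^n)$, $s_1=s$ and $s_2=\dots=s_n=1$. For $n\ge2$, the stairs of tread one are the $R_{1,n}$.

\begin{lemma}\label{lem:stair}
The element $\Phi(\Sigma_{R_{s,n}})$ has degree $s+n$. Its top component has depth $\min(s,n)$ if $s\ge1$, and depth $n$ if $s=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:blocks}, $\sum_{n\ge1}\Sigma_{R_{s,n}}u^n=\delta_s(E-1)*E^{-1}$. Moreover, $\Phi\,\delta_i[f_d^k]=\binom{k+i-1}{i}z_{k+i}+(\text{lower degree})$. For $s=0$ the top component is thus, up to sign, the complete symmetric function of degree $n$. For $s\ge1$ it is the coefficient of $u^n\tau^s$ in
\[
\exp_*\Bigl(\sum_{k,i\ge1}\frac{(-1)^{k-1}}k\binom{k+i-1}{i}z_{k+i}\,u^k\tau^i\Bigr).
\]
Products of $q$ factors occur in this coefficient exactly for $1\le q\le\min(s,n)$, and they all have the sign $(-1)^{n-q}$.
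\end{proof}

Finally, suppose that $\bd=(\{d\}^n)$ and that $s_a\ge2$ for some $a\ge2$. Take the largest such $a$. Note that $s_b\le d-1$ for $b\ge2$, so $d\ge3$. Separating the terms of \eqref{eq:blocks} in which a block starts at $a$ with $j\ge1$, we obtain
\begin{equation}\label{eq:cut}
\Sigma_R=\Sigma_{R'}-\sum_{j=1}^{s_a-1}(-1)^j\,\Sigma_{R^{(j)}}*\Sigma_{R_{j,n-a+1}}.
\end{equation}
Here $R'$ has the same $\bd$ as $R$, with $s_a$ replaced by $1$. The ribbon $R^{(j)}$ is given by $s_1,\dots,s_{a-1}$ and the distances $(\{d\}^{a-2},d-j)$.

\subsection{Sum formulas of single type}

\begin{thm}\label{thm:ribbonsingle}
If $n\ge2$ and $\Phi(\Sigma_R)$ has depth at most one, then $R$ is a stair of tread one.
\end{thm}

\begin{proof}
Lemma~\ref{lem:top} gives $K=0$, so $\bd=(\{d\}^n)$ by Lemma~\ref{lem:K}. If $R=R_{s,n}$, then $s=1$ by Lemma~\ref{lem:stair}, as required.

Otherwise \eqref{eq:cut} applies. We claim that $\Phi(\Sigma_R)$ has degree
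\[
\kappa_a=(a-2)d+e+s_a+n-a,
\]
and that its top component comes from the term $j=s_a-1$ alone. By Lemmas~\ref{lem:top} and~\ref{lem:stair}, the $j$-th term has degree $(a-2)d+e+j+n-a+1$. By Lemma~\ref{lem:stair} and induction on $a$, the degree of $\Phi(\Sigma_{R'})$ is either $e+n-1<\kappa_a$ or $\kappa_b$ with $2\le b<a$. In the latter case $\kappa_a-\kappa_b=(a-b)(d-1)+s_a-s_b>0$. This proves the claim. The top component is then a product of two non-constant elements and has depth at least two, a contradiction.
\end{proof}

\subsection{Sum formulas of polynomial type}
We begin with the sum formulas themselves.

\begin{thm}\label{thm:suff}
If $R$ is in one of the families \textup{(P1)--(P4)}, then $S_w^\mot(R)$ is a polynomial in single zeta values for every $w$. Moreover, \eqref{eq:zigzag} holds.
\end{thm}

\begin{proof}
In case (P1), all blocks in \eqref{eq:blocks} lie in $\mathcal P$. In cases (P2) and (P3), the only other block is $B(s;s+1,s)$ or $B(s;s,s+1)$, with $s=s_1\ge1$. The sum of these two lies in $\mathcal P$, and
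\[
B(s;s+1,s)=B(s;s,s)-\delta_s[y^{s+1},f_s].
\]
Here $\delta_s[y^{s+1},f_s]$ is the part of weight at least $3s+2$ of $\delta_s[y^{s+1},x]$. Put $D(a,b)=\sum_{k+l=w}\zeta^\mot(k,l)a^{k-1}b^{l-1}$. The value of $\delta_s[y^{s+1},x]$ in weight $w$ is the coefficient of $a^sb^s$ in $D(a+b,1+b)$. Modulo polynomials in single zeta values, the regularized shuffle and stuffle products give
\[
D(a+b,1+b)\equiv-D(1-a,1+b),\qquad D(1+a,1+b)\equiv-D(1+b,1+a).
\]
So this coefficient is congruent to zero.

In case (P4), the summation conditions read $b_n\ge a_n<b_{n-1}\ge\dots<b_1\ge a_1$, with the letter $x$ at each $a_i$ and $xy$ at each $b_i$. Consider the ordered product
\[
P=\prod_{m\ge1}\begin{pmatrix}1&x\\-uxy&1\end{pmatrix}\bigg|_{v=m/t},
\]
and regard its entries as elements of $\W[[u]]$. Replace each condition $b_i\ge a_i$ by no condition minus the condition $b_i<a_i$. The chain breaks into strictly increasing pieces, and the left side of \eqref{eq:zigzag} becomes
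\[
P_{22}-P_{21}\sum_{j\ge0}(1-P_{11})^jP_{12}=\frac{\det P}{P_{11}},
\]
computed with the stuffle product. We have $\det P=\prod_m(1+ux^2y)$. By \eqref{eq:s00}, $P_{11}=\sum_k(-u)^k[\{x,xy\}^k]$ has the same motivic values as $\sum_k(-u)^kB(0;\{2\}^k)=\prod_m(1-uxy^2)$. Both products have coefficients in $\mathcal P$, and the theorem follows.
\end{proof}

The last computation is akin to the identities between checkerboard stairs in \cite{BY}.

For the converse we need one more test. Define a linear form on $\HH$ by $\psi(1)=0$ and
\[
\psi(z_{k_1}\cdots z_{k_l})=(-1)^l\Bigl(k_l-\frac{k_1+\dots+k_l}{l}\Bigr).
\]
Let $\psi_m$ be $\psi$ in degree $m$ and zero in other degrees. The forms $(-1)^{l-1}/l$ and $(-1)^{l-1}k_l$ are the derivatives of the characters $\pi_k$ at $k=0$ and $\ct T_XT_1^{-1}$ at $X=1$. Both characters equal $\ct$ there. Hence $\psi_m$ vanishes on products of non-empty words. It also vanishes on the $z_k$, and thus on $\Sym$.

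\begin{lemma}\label{lem:psi}
Let $n\ge2$, $d\ge3$, $1\le r<d$, $e\ge1$ and $\kappa=(n-1)d+e$. Then $F=\Phi B(e-1;\{d\}^{n-1},r)$ has degree $\kappa$ and top component $\pm z_d^{n-1}z_e$. If $\psi_\kappa(F)=0$, then $e=d$. If also $\psi_{\kappa-1}(F)=0$, then $n=2$ and $r=d-1$.
\end{lemma}

\begin{proof}
The word $[\{y^d\}^{n-1},x]$ contributes exactly $\pm z_d^{n-1}z_e$ by Lemma~\ref{lem:onex}, and all other words contribute in lower degree. This proves the first two claims.

Let $e=d$. Words with at least two letters $x$ contribute in degree at most $\kappa-d+1\le\kappa-2$. So, up to one common sign, the component of degree $\kappa-1$ is $F_1$ if $r<d-1$ and $F_1+F_2$ if $r=d-1$, where
\[
F_1=\sum_{i=0}^{n-2}z_d^iz_{d-1}z_d^{n-1-i},\qquad
F_2=\sum_{a=1}^{n-1}\bigl(z_d^{a-1}*\sigma(z_{d-1}z_d^{n-1-a})\bigr)z_d.
\]
The antipode identity in the proof of Lemma~\ref{lem:onex}, now for variables $\ge m$, shows that modulo products
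\[
F_2\equiv\sum_{a=1}^{n-1}z_d^az_{d-1}z_d^{n-1-a}+\sum_{a=1}^{n-1}z_d^{a-1}z_{2d-1}z_d^{n-1-a}.
\]
The last sum lies in $\Sym$. Therefore $\psi(F_1)=(-1)^n(n-1)/n$ and $\psi(F_1+F_2)=(-1)^n(n-2)/n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
By Theorems~\ref{thm:suff} and~\ref{thm:transfer}(ii), it remains to deduce (a) from $\Phi(\Sigma_R)\in\Sym$.

Let $n=2$. Modulo $\mathcal P$, we have $\Sigma_R\equiv B(s_1;d_1,d_2)$, and this block is antisymmetric in $d_1,d_2$. Lemma~\ref{lem:onex} gives
\[
\Phi(\Sigma_R)\equiv\pm\sum_{h<k\le\max\bd}(-1)^kz_kz_e\pmod{\Sym}.
\]
So $d_1=d_2$ or $\{d_1,d_2\}=\{e-1,e\}$. These are (P1) and (P3).

Let $n\ge3$ and let $\bd$ be non-constant. Lemmas~\ref{lem:top} and~\ref{lem:K} give $\bd=(\{e\}^{n-1},h)$ with $h<e$. Since $\Sigma_R\equiv B(s_1;\bd)$ modulo products, Lemma~\ref{lem:psi} excludes $e\ge3$. Thus $e=2$ and $h=1$, which is (P4).

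Finally let $\bd=(\{d\}^n)$, and suppose that (P1) fails. Then \eqref{eq:cut} holds with $a\ge3$. Put $\kappa=(a-2)d+e$ and $B_j=B(s_1;\{d\}^{a-2},d-j)$ for $1\le j<s_a$. Any other block of \eqref{eq:blocks} that is not in $\mathcal P$ has length at most $a-2$. Its image under $\Phi$ therefore has degree at most
\[
(a-3)d+\max(e,d-1)\le\kappa-2.
\]
The map $\widehat\psi_m(U)=\sum_{U=U'U''}\psi_m(U')U''$ is a derivation of $\HH$. It kills $\Sym$ and all elements of degree less than $m$. For $m\ge\kappa-1$ we get
\[
\sum_{j=1}^{s_a-1}(-1)^j\,\widehat\psi_m(\Phi B_j)*\Phi(\Sigma_{R_{j,n-a+1}})=0.
\]
The right-hand factors are linearly independent by Lemma~\ref{lem:stair}. For $m=\kappa$ the left-hand factors are the scalars $\psi_\kappa(\Phi B_j)$, so $e=d$. The top component of $\Phi B_j$ is then in $\Sym$, so for $m=\kappa-1$ they are the scalars $\psi_{\kappa-1}(\Phi B_j)$. These must vanish too. Lemma~\ref{lem:psi} gives $a=3$ and $s_a=2$, which is (P2).
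\end{proof}

\section{Diagrams that are not ribbons}\label{sec:other}

\begin{thm}\label{thm:nonribbon}
If $\Psi(\Omega_{\lambda/\mu})$ is linear, then $\lambda/\mu$ is a ribbon.
\end{thm}

\begin{proof}
For any non-empty diagram with $c$ non-empty columns and any $N\ge1$, put
\[
L_N=\lim_{t\to N}\Bigl(\frac{N-t}{t}\Bigr)^cZ_t(\Omega_{\lambda/\mu}).
\]
In \eqref{eq:G}, only tableaux containing $N$ in every column contribute to this limit. For $N=1$ such tableaux exist: fill each column with $1,2,\dots$ from the top. All their contributions are positive, so $L_1>0$.

In particular \eqref{eq:G} is not a polynomial, and $\Psi(\Omega)$ has depth at least one for every non-empty diagram. Since \eqref{eq:G} is multiplicative over connected components and depth is additive, our $\lambda/\mu$ is connected.

Sort the tableaux contributing to $L_N$ by the boxes containing $N$. Let $D^-$ and $D^+$ be the parts of the diagram above and below these boxes. Then $D^-$ contains no corner of $\lambda/\mu$, and
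\[
L_N=\sum_{(D^-,D^+)}s_{D^-}\Bigl(-\frac N1,\dots,-\frac N{N-1}\Bigr)
\sum_{(k_{ij})}\ \prod_{\text{boxes of }D^+}\frac N{k_{ij}}\prod_{\text{corners of }D^+}\frac N{N+k_{ij}}.
\]
Here $s_{D^-}$ is the skew Schur function, and $(k_{ij})$ runs over the semi-standard tableaux of shape $D^+$. The inner sum is $Z_{-N}(V)$ for some $V\in\W$, with $\ct(V)=0$ unless $D^+$ is empty. So $(L_N)\in\mathcal R$ by Lemma~\ref{lem:eps}, and only the term with $D^+$ empty survives $\varepsilon$. In this term, $D^-$ is $\lambda/\mu$ without the lowest box of each column.

By Lemma~\ref{lem:eps}, $\varepsilon$ sends every elementary symmetric function of $-N/1,\dots,-N/(N-1)$ to $1$. Hence $\varepsilon(L)$ is the Schur function of the transpose of $D^-$ in the single variable $1$. If $\lambda/\mu$ contains a $2\times2$ block, then $D^-$ has two adjacent boxes in a row, and $\varepsilon(L)=0$.

On the other hand, $Z_t(z_k)-(t/(N-t))^k$ is regular at $t=N$. As $\Psi(\Omega_{\lambda/\mu})$ is linear, $L_N$ does not depend on $N$. Thus $\varepsilon(L)=L_1>0$, and there is no $2\times2$ block.
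\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
By \eqref{eq:known}, (a) implies the other conditions. Each of these makes $\Psi(\Omega_{\lambda/\mu})$ linear, by Proposition~\ref{prop:real} or Theorem~\ref{thm:transfer}(i). The ribbons with one corner are the anti-hooks, so Theorems~\ref{thm:nonribbon} and~\ref{thm:ribbonsingle} give (a).
\end{proof}

\section{Motivic sum formulas}\label{sec:motivic}

It remains to prove Theorem~\ref{thm:transfer}. We will obtain the operator $T_XT_{-1}^{-1}$ by specializing a family of motivic Galois automorphisms. The family is the one behind Brown's single-valued map \cite{Br2}.

\subsection{The coaction}
In this section, $\zeta$ and $\zeta^\mot$ are regularized by the shuffle product, while $Z_t$ keeps its meaning. We recall some facts from \cite{Go} and \cite[\S2]{Br}.

Goncharov's coproduct makes the shuffle algebra of indices a graded Hopf algebra. For a character $\phi$, let $I_\phi$ be the coproduct followed by $\phi$ on the product of the omitted subwords. Then $I_\phi-1$ lowers the depth, and $I_\phi I_\gamma=I_{\phi\circ I_\gamma}$. Let $\mathcal H$ be the algebra of motivic MZVs and $\mathcal A=\mathcal H/(\zeta^\mot(2))$. A character $\gamma$ of $\mathcal A$ acts on $\mathcal H$ by the algebra automorphism $\zeta^\mot(V)\mapsto\zeta^\mot(I_\gamma V)$, which adds a scalar to each $\zeta^\mot(w)$. There is an equivariant algebra isomorphism $\mathcal H\cong\mathcal A\otimes\Q[\zeta^\mot(2)]$.

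For a variable $p$, the characters $\phi_\pm(\zeta^\mot(\bk))=(\pm p)^{\wt(\bk)}\zeta(\bk)$ agree on $\zeta^\mot(2)$. So there is a character $\gamma_p$ of $\mathcal A$, with values in $\R p^w$ in weight $w$, such that
\begin{equation}\label{eq:gamma}
I_{\gamma_p}=I_{\phi_-}^{-1}I_{\phi_+}.
\end{equation}

We use Goncharov's formula in its form for generating series \cite{Go}. To apply $I_\phi$ to $[\frac1{v-u_1},\dots,\frac1{v-u_l}]$, cut the word in all ways into an initial segment, possibly empty, and further non-empty segments. Apply $\phi$ to the initial segment. From each other segment, with parameters $u_i,\dots,u_k$, keep one letter $\frac1{v-u_j}$ and multiply by
\[
\phi\Bigl(\Bigl[\frac1{u_j-v-u_{j-1}},\dots,\frac1{u_j-v-u_i}\Bigr]\Bigr)\,
\phi\Bigl(\Bigl[\frac1{u_j+v-u_{j+1}},\dots,\frac1{u_j+v-u_k}\Bigr]\Bigr).
\]

We restate this with non-commutative series. Let $A(v)=1+\sum_k(P_kx^k+Q_ky^k)$, with coefficients in the augmentation ideal of a completed free algebra. For a linear form $\omega$ on $\W$, put $\omega[A]=\sum_W\omega(W)A_W$, where $W$ runs over the monomial words and $A_W$ is the product of the coefficients of the letters of $W$. Let $\overleftarrow\omega[A]$ be defined with the opposite product. The rule above says, for $\phi=\phi_\pm$, that
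\begin{equation}\label{eq:coaction}
(\omega\circ I_\phi)[A]=\phi[A]\;\omega[A'],
\end{equation}
where $A'-1$ is the sum of the principal parts at $v=0$ and $v=1$ of
\begin{equation}\label{eq:gauge}
\overleftarrow\phi[A(v-\cdot)]\;A(v)\;\phi[A(v+\cdot)].
\end{equation}
Poles of higher order are covered by differentiating in the $u_i$. The outer factors of \eqref{eq:gauge} are polynomials in $v$ in each degree in $p$.

Note that $\phi_\pm[A(v-\cdot)]=\phi_\mp[A(v+\cdot)]$. The Taylor coefficients of $A(v+\cdot)-1$ at $v=0$, and of $A(v-\cdot)-1$ at $v=1$, are again combinations of letters of $\mathbb L$. Hence $I_{\phi_\pm}W$ is a finite combination of words of $\W$, whose coefficients are polynomials in the values of $\phi_+$ and $\phi_-$ on $\W$.

Let $\mathcal F\subset\R[[p]]$ be the $\R$-algebra generated by $p$ and all $Z_{\pm p}(W)$. By the comparison of the two regularizations \cite[Theorem 1]{IKZ}, $\phi_\pm(W)\in Z_{\pm p}(W)+p\mathcal F$. So the operators in \eqref{eq:gamma} act on $\W\otimes\mathcal F$.

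\subsection{Specialization}
Let $\xi$ be a variable and put $X=1/(\xi-1)$.

\begin{lemma}\label{lem:Lambda}
There is an $\R$-algebra homomorphism $\Lambda\colon\mathcal F\to\R((\xi-1))$ with
\[
\Lambda(p)=0,\qquad\Lambda\phi_-=\ct,\qquad\chi\coloneqq\Lambda\phi_+=\ct T_XT_{-1}^{-1}\Phi.
\]
\end{lemma}

\begin{proof}
Elements of $\mathcal F$ are meromorphic functions of $p$. Substitute $p=N/\xi$ for each $N\ge1$ and expand at $\xi=1$. We check that the coefficients lie in $\mathcal R$, and define $\Lambda$ by applying $\varepsilon$ to them. Then $\Lambda(p)=0$. By Proposition~\ref{prop:Psi}, it suffices to treat $Z_{\pm p}(U)$ for words $U$ of $\HH$.

In $Z_{\pm p}(U)$, the value of $x$ at the variable $m\ne\pm N$ is
\[
\frac{q}{\xi+(\xi-1)q},\qquad q=\frac{\pm N}{m\mp N}.
\]
Its Taylor coefficients at $\xi=1$ are polynomials in $q$ without constant term. So for non-empty $U$, the coefficients of $Z_{-p}(U)$ are values of $Z_{-N}$ on non-empty words, which $\varepsilon$ kills.

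In $Z_p(U)$, split the variables according to $m<N$, $m=N$ and $m>N$. A non-empty last group gives polynomials in $N$ without constant term. At $m=N$ we have $x=X$. A first group of $l$ variables gives combinations of the $\eta_\bk$. By Lemma~\ref{lem:eps}, $\varepsilon$ acts on it by setting $q=-1$, hence $x=-1$, and multiplying by $(-1)^l$. The total is $\ct T_XT_{-1}^{-1}U$.
\end{proof}

The next proof rests on exchanging two factors of $A$, as in the isomonodromy transformations of difference equations \cite{Bor}.

\begin{prop}\label{prop:J}
The operator $J_X=\Lambda(I_{\gamma_p})$ equals $\alpha\alpha_X^{-1}\beta_X\beta^{-1}$. It preserves admissibility, and
\[
\Psi J_X=T_XT_{-1}^{-1}\Psi.
\]
\end{prop}

\begin{proof}
Put $H(v)=1+\sum P_kx^k$ and $Y(v)=1+\sum Q_ky^k$. The definitions of $\alpha_X$ and $\beta_X$ mean that
\[
(\omega\circ\alpha_X)[H+Y-1]=\omega[A_1],\qquad(\omega\circ\beta_X)[H+Y-1]=H(\xi)\,\omega[A_2].
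\]
Here the principal parts of $A_1$ at $0$ and $1$ are those of $H(v+\xi)Y(v)$ and $H(v)Y(v-\xi)$, respectively. Those of $A_2$ come from $Y(v)H(v+\xi)$ and $Y(v-\xi)H(v)$. For $\alpha$ and $\beta$ we put $\xi=0$, which gives $A_1=HY$ and $A_2=YH$.

By \eqref{eq:inter}, $\chi\beta=\ct T_X\Phi\alpha=\ct\beta_X$. Therefore
\[
\chi[YH]=H(0)^{-1}H(\xi),\qquad\overleftarrow\chi[HY]=H(\xi)H(0)^{-1}.
\]
We apply these formulas to $A(v+\cdot)$ near $v=0$ and to $A(v-\cdot)$ near $v=1$. In the second case $H$ and $Y$ exchange roles. After applying $\Lambda$, the left and right factors of \eqref{eq:gauge} are as follows.
\[
\begin{array}{c|c|c}
&\text{near }v=0&\text{near }v=1\\ \hline
\phi_+,\ A=YH&\bigl(1,\ H(v)^{-1}H(v+\xi)\bigr)&\bigl(Y(v-\xi)Y(v)^{-1},\ 1\bigr)\\
\phi_-,\ A=HY&\bigl(H(v+\xi)H(v)^{-1},\ 1\bigr)&\bigl(1,\ Y(v)^{-1}Y(v-\xi)\bigr)
\end{array}
\]
Thus $A'=A_2$ in the first row and $A'=A_1$ in the second. By \eqref{eq:coaction}, $\Lambda(I_{\phi_+})\beta=\beta_X$ and $\Lambda(I_{\phi_-})\alpha=\alpha_X$. Now \eqref{eq:gamma} and \eqref{eq:inter} give the two formulas.

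The admissible elements form the kernel of the operator $\partial$ defined by $(\omega\circ\partial)[A]=\omega[A](P_1+Q_1)$. The residues of $A_1$, and those of $A_2$, add up to $P_1+Q_1$. So $\alpha_X$ and $\beta_X$ commute with $\partial$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Put $F=\Psi(W)$ and $C_X=T_XT_{-1}^{-1}$. Let $Z_t^{\mathrm{sh}}$ be the shuffle regularized version of $Z_t$. The two agree on admissible elements.

(i) For large $w$, the automorphism $\gamma_p$ adds an element of $\R p^w$ to $\zeta^\mot(W_w)$. For every $w$, it is the identity modulo $p$. Hence
\[
Z_t^{\mathrm{sh}}(I_{\gamma_p}W-W)\in\R[[p]]+p\R[p,t].
\]
Apply $\Lambda$ to the coefficient of each positive power of $t$. By Proposition~\ref{prop:J} and Lemma~\ref{lem:indep}, we get $C_XF-F\in\R[X]$. The coefficient of $X^j$ shows that $\partial_jT_{-1}^{-1}F\in\R$ for all $j\ge1$. So $T_{-1}^{-1}F$ is linear, and hence so is $F$.

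(ii) The automorphisms $\gamma_{p_1},\dots,\gamma_{p_k}$ commute on polynomials in single zeta values. So permuting the factors in $Z_t^{\mathrm{sh}}(I_{\gamma_{p_1}}\cdots I_{\gamma_{p_k}}W)$ changes it by a polynomial in $t,p_1,\dots,p_k$ that vanishes at $p_1=\dots=p_k=0$. Applying $\Lambda^{\otimes k}$, we see that $C_{X_1}\cdots C_{X_k}F$ is symmetric in the $X_i$ for every $k$.

Thus the coefficients $T_{-1}^{-1}$ and $\partial_jT_{-1}^{-1}$ of $C_X$ commute on the finite-dimensional space that they generate from $F$. On this space $T_{-1}$ is a polynomial in its inverse, so the $\partial_j$ preserve the space and commute on it. The coefficient of a word in $F$ is therefore independent of the order of its letters.

(iii) Since $I_{\gamma_p}-1$ lowers the depth, the same argument gives $(C_{X_1}-1)\cdots(C_{X_k}-1)F=0$. Suppose that $F$ has depth $l\ge k$, and let $F_l$ be its part of depth $l$. Then the left side has, in depth $l-k$, the part
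\[
\sum_{j_1,\dots,j_k\ge1}\ \prod_{i=1}^k\bigl(X_i^{j_i}-(-1)^{j_i}\bigr)\,\partial_{j_1}\cdots\partial_{j_k}F_l\ne0.
\]
This contradiction completes the proof.
\end{proof}

\end{document}
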